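\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\DW}{\Delta W}
\newcommand{\tx}{\tilde x}
\newcommand{\tom}{\tilde\omega}

\title[Flux through noble cantori]{Non-minimality of the flux\\ through noble cantori\\ of area-preserving twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37E40, 37J51 (primary), 37C20, 37D05, 70H08 (secondary)}


\begin{document}

\begin{abstract}
We study how the flux through a cantorus of an area-preserving twist map depends on the rotation number. Since the work of MacKay, Meiss and Percival, this function has been expected to have local minima at the noble numbers. We show that this is false. For the standard map with parameter $k\ge10$, the flux is strictly decreasing on the irrational numbers in $(0,\frac12)$, and no cantorus has locally minimal flux. For a generic twist map, no hyperbolic noble cantorus has locally minimal flux, however close it is to break-up. We also identify the obstruction, which is an asymmetry between the past and the future of the minimax orbit.
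\end{abstract}

\maketitle

\section{Introduction}

Invariant circles of an area-preserving map of the cylinder are complete barriers to transport. When a circle with irrational rotation number is destroyed, a twist map retains an invariant Cantor set with the same rotation number. This set is called a cantorus, and it is a partial barrier: orbits pass through its gaps, but often only very slowly.

The principal example is the standard map
\begin{equation}\label{std}
  y'=y+\frac{k}{2\pi}\sin 2\pi x\,,\qquad x'=x+y'\,,
\end{equation}
where $(x,y)\in\T\times\R$, $\T=\R/\Z$ and $k>0$. The gaps of a cantorus come in orbits, which are called holes. MacKay, Meiss and Percival \cite{MMP} closed the gaps of a hyperbolic cantorus by arcs of its stable and unstable manifolds. In the basic case of one hole, in which these arcs cross once, they showed that the area passing through the resulting curve per iterate is the difference in action $\DW_\omega$ between a minimax orbit and a minimising orbit. This quantity was defined by Mather \cite{Mat86} for every rotation number $\omega$. We refer to it as the \emph{flux}, and we recall its definition in Section~\ref{sec:twist}.

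Transport is limited by the barriers of least flux, and so one would like to know for which rotation numbers they occur.

\begin{definition}[Locally minimal flux]
  A cantorus with rotation number $\omega$ has \emph{locally minimal flux} if $\DW_{\tom}\ge\DW_\omega$ for all irrational $\tom$ in a neighbourhood of $\omega$.
\end{definition}

An irrational number is \emph{noble} if its continued fraction ends in an infinite string of ones. The expectation that noble cantori have locally minimal flux goes back to \cite{MMP}, and it rests on numerical experiments and renormalisation. Our first result disproves it for the standard map. We call a cantorus \emph{regular} if it is uniformly hyperbolic and has a single hole, which contains no further minimising orbit and exactly one minimax orbit, the latter being transverse (see Definition~\ref{def:reg}).

\begin{theorem}\label{thm:std}
  Consider the standard map \eqref{std}.
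  \begin{itemize}
    \item[(i)] For $k\ge10$, the function $\omega\mapsto\DW_\omega$, which is even and $1$-periodic, is strictly decreasing on $(0,\frac12)\setminus\Q$. Hence no cantorus has locally minimal flux.
    \item[(ii)] For each irrational $\omega$, the cantorus with rotation number $\omega$ is regular for all $k$ in a maximal open interval $(k_\omega,\infty)$, where $k_\omega<10$. The parameters in this interval for which it has locally minimal flux form a discrete set.
  \end{itemize}
\end{theorem}

The second result shows that the failure has nothing to do with the size of the perturbation. For a generating function $h$ and a potential $V:\T\to\R$, we write $h+V$ for the generating function $h(x,x')+V(x)$.

\begin{theorem}\label{thm:gen}
  Let $h$ be a $C^r$ generating function of a twist map, $3\le r\le\infty$, and let $\omega$ be irrational. Then the set of $V\in C^r(\T)$ for which $h+V$ has a uniformly hyperbolic cantorus with rotation number $\omega$ and locally minimal flux is nowhere dense. In particular, for a residual set of potentials, no uniformly hyperbolic noble cantorus has locally minimal flux.
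\end{theorem}

The precise assumptions on $h$ are (H1) and (H2) below. Behind both theorems is a necessary condition (Theorem~\ref{thm:nec}): if a regular cantorus has locally minimal flux, then its minimax orbit divides the gaps in the same ratio in the remote past as in the remote future.

The interpretation of cantori as partial barriers is due to MacKay, Meiss and Percival \cite{MMP} and to Bensimon and Kadanoff \cite{BK}. That cantori are the most resistant barriers in every region of phase space is a guiding principle of the subject (see the survey \cite{Mei}), and noble cantori are used to locate transport barriers in plasma physics and dynamical astronomy \cite{ECVD,Mis}. For the standard map, the golden cantorus is described in \cite{FBK} as having the globally smallest flux once it has formed. By Theorem~\ref{thm:std}, this is not the case for any $k\ge10$.

Few rigorous results compare the flux for different rotation numbers. Mather \cite{Mat86} proved that $\DW_\omega$ is continuous at irrational $\omega$, and Chen and Meiss \cite{CM} computed the flux for the piecewise linear sawtooth map. Polterovich \cite{Pol} studied the related problem of deforming the curve through a given cantorus. Returning to that problem, MacKay \cite[Section~3]{Mac} suggested that the partial barriers of hyperbolic cantori have no local recrossings, asked for a complete proof, and drew the consequence that every irrational number is a local minimiser of the flux. Theorem~\ref{thm:std} shows that this conclusion is false as well.

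Our arguments use Aubry--Mather theory \cite{AL,Ban,Mat82,MF} and the characterisation of hyperbolicity by a phonon gap \cite{AMB}. The description of the cantori of \eqref{std} for large $k$ follows Goroff \cite{Gor} and the anti-integrable method of Aubry and Abramovici \cite{AA}. Cantori with several holes, which have to be allowed for in Theorem~\ref{thm:gen}, were studied by Baesens and MacKay \cite{BM}.

Let us also state what is not proved here. We do not treat non-hyperbolic cantori, and we do not show that $k_\omega$ is the parameter at which the invariant circle breaks. Near break-up, our results give no lower bound on the amount by which the flux can be reduced, so noble cantori may well be nearly optimal there. The conjecture that noble \emph{circles} are locally the last to break \cite{Gre,MS} is a different statement and is not affected.

\section{Twist maps and cantori}\label{sec:twist}

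In what follows, a \emph{generating function} is a $C^r$ function $h:\R^2\to\R$, $3\le r\le\infty$, with the following properties:
\begin{itemize}
  \item[(H1)] $h(x+1,x'+1)=h(x,x')$ for all $x,x'\in\R$.
  \item[(H2)] $\sup\partial_1\partial_2h<0$.
\end{itemize}
It defines a twist map by $y=-\partial_1h(x,x')$ and $y'=\partial_2h(x,x')$. Orbits correspond to configurations $x=(x_n)_{n\in\Z}$ which are \emph{stationary}, that is,
\begin{equation}\label{EL}
  R(x_{n-1},x_n,x_{n+1}):=\partial_2h(x_{n-1},x_n)+\partial_1h(x_n,x_{n+1})=0
\end{equation}
for all $n$. The linearisation of \eqref{EL} at $x$ is a symmetric tridiagonal operator $H(x)$ with negative off-diagonal entries, the \emph{Hessian}. A configuration is \emph{minimal} if no change of finitely many terms decreases the formal sum $\sum h(x_n,x_{n+1})$.

We use the following facts from Aubry--Mather theory \cite{AL,Ban,Mat82,MF}.
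\begin{itemize}
  \item[(A1)] A minimal configuration has a rotation number $\omega$, and $|x_n-x_0-n\omega|<1$ for all $n$. The difference of two minimal configurations changes sign at most once.
  \item[(A2)] For irrational $\omega$, two distinct minimal configurations with rotation number $\omega$ are strictly ordered: their difference is either everywhere positive or everywhere negative.
  \item[(A3)] For irrational $\omega$, the functional
  \[
    P(\varphi):=\int_0^1h\big(\varphi(\tau),\varphi(\tau+\omega)\big)\,d\tau
  \]
  on non-decreasing left-continuous functions with $\varphi(\tau+1)=\varphi(\tau)+1$ has a minimiser $\varphi$. It is strictly increasing and unique up to translations of $\tau$. The configurations $x_n=\varphi((\tau+n\omega)\pm)$, given by one-sided limits, are minimal and are called \emph{recurrent}. They form a closed set for pointwise convergence, in which the translates $(x_{n+i}+j)_{n\in\Z}$, $i,j\in\Z$, of any one of them are dense.
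\end{itemize}

Let $\omega$ be irrational, and let $C\subset\R$ be the closure of the range of $\varphi$. We also regard $C$ as a subset of $\T$. By (A1) and (A2), a recurrent configuration is a continuous function of $x_0\in C$. If $\varphi$ is continuous, then the recurrent orbits fill an invariant circle, and $\DW_\omega:=0$. Otherwise $C$ is a Cantor set, and we use the word \emph{cantorus} both for $C$ and for the invariant set above it.

The \emph{gaps} of $C$ correspond to the jumps of $\varphi$. A jump at $\tau$ gives two configurations $x^\pm_n=\varphi((\tau+n\omega)\pm)$, and the gaps $(x_n^-,x_n^+)$, $n\in\Z$, together with their integer translates, form a \emph{hole}. Two jumps belong to the same hole if and only if their positions differ by an element of $\Z+\omega\Z$. The gaps $(x_n^-,x_n^+)$ are disjoint modulo $1$, so that $\sum_n(x_n^+-x_n^-)\le1$.

For configurations with $x-x^-\in\ell^1(\Z)$, define
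\[
  W(x):=\sum_{n\in\Z}\big(h(x_n,x_{n+1})-h(x_n^-,x_{n+1}^-)\big)\,.
\]
Approximation by finitely supported changes shows that $W\ge0$. The same holds with any other minimal configuration in place of $x^-$. Hence $W(x)=0$ if and only if $x$ is minimal, and in particular $W(x^+)=0$. The function $W$ is continuous on the compact set $[x^-,x^+]:=\prod_n[x_n^-,x_n^+]$.

\begin{definition}[Flux, \cite{Mat86}]
  The flux through a hole is $\inf_\gamma\max_\gamma W$, where $\gamma$ ranges over the paths from $x^-$ to $x^+$ in $[x^-,x^+]$. The flux $\DW_\omega$ is the maximum of these numbers over all holes.
\end{definition}

In \cite{Mac}, the sum over the holes is used in place of the maximum. Every comparison of fluxes below is between cantori with a single hole, so our theorems hold for either convention.

We call a cantorus \emph{isolated} if every minimal configuration with its rotation number is recurrent. By (A2), this means that $W>0$ on $[x^-,x^+]\setminus\{x^-,x^+\}$ for each hole.

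\section{Hyperbolic cantori}

This section collects the consequences of uniform hyperbolicity that we need. By \cite{AMB}, a compact invariant set of a twist map is uniformly hyperbolic if and only if the Hessians of its orbits have uniformly bounded inverses on $\ell^2(\Z)$. Hessians of minimal configurations are non-negative. A cantorus is therefore uniformly hyperbolic, or \emph{hyperbolic} for short, if and only if there is a $g>0$ with $H(x)\ge g$ for all recurrent $x$.

\begin{lemma}\label{lem:coord}
  For a hyperbolic cantorus, there is a real-analytic change of the angle coordinate after which all row sums of $H(x)$, $x$ recurrent, are bounded below by a positive constant.
\end{lemma}

\begin{proof}
  Choose $M\ge\sup_x\|H(x)\|$ and put $B=I-H(x)/M$. This operator is tridiagonal with non-negative entries, and $\|B\|\le1-g/M$. Let $\mathbf 1$ be the constant sequence. Then $0\le(B^j\mathbf 1)_0\le\sqrt{2j+1}\,(1-g/M)^j$, so
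  \[
    v(x_0):=\frac1M\sum_{j\ge0}(B^j\mathbf 1)_0
  \]
  is a positive, continuous and periodic function on $C$. It satisfies $H(x)(v(x_n))_n=\mathbf 1$. Approximate $v$ by a positive trigonometric polynomial, again called $v$, such that $H(x)(v(x_n))_n\ge\frac12\mathbf 1$. Define the new angle $X$ by $dx/dX=\alpha v(x)$, where $\alpha>0$ is chosen to preserve the period. At a stationary configuration, the new Hessian has the entries $\alpha^2v(x_n)H_{nm}v(x_m)$, and the assertion follows.
\end{proof}

Such a change preserves (H1), (H2), rotation numbers, minimality, $W$ and the class of potentials, and we assume that it has been made. Then there are $\rho>0$ and $K>1$ such that the positive functions $a=-\partial_1R$, $b=\partial_2R$ and $c=-\partial_3R$ satisfy
\begin{equation}\label{dom}
  K^{-1}\le|a|,|b|,|c|\le K\quad\text{and}\quad|b|-|a|-|c|\ge K^{-1}
\end{equation}
on the cube of radius $5\rho$ about each triple $(x_{-1},x_0,x_1)$ of a recurrent configuration. We choose the constants so that this also holds for $h+V$ when $V$ is $C^2$-small. If two solutions of \eqref{EL} have their $n$-th triples in one such cube, then their difference $e$ satisfies
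\begin{equation}\label{lin}
  b_ne_n=a_ne_{n-1}+c_ne_{n+1}\,,
\end{equation}
where $a_n,b_n,c_n$ are the averages of $a,b,c$ over the segment between the triples.

\begin{lemma}\label{lem:lin}
  Consider \eqref{lin} with complex coefficients satisfying \eqref{dom}, and put $\theta:=1-K^{-2}$.
  \begin{itemize}
    \item[(i)] A bounded solution on $\Z$ vanishes.
    \item[(ii)] A bounded solution of the equations for $n>N$ satisfies $e_n=r_ne_{n-1}$ for $n>N$, where $r_n=a_n/(b_n-c_nr_{n+1})$.
    \item[(iii)] A solution of the equations for $N<n<L$ with $e_N=0$ satisfies $e_n=t_ne_{n+1}$ for $N<n<L$, where $t_N=0$ and $t_n=c_n/(b_n-a_nt_{n-1})$.
    \item[(iv)] For $n>N$, the numbers $r_n$ and $t_n$ have modulus in $[(2K^2)^{-1},\theta]$, and they are positive if the coefficients are. If the coefficients with index $j$ are changed by at most $\delta_j$, subject to \eqref{dom}, then $r_n$ and $t_n$ change by $O\big(\sum_j\theta^{|n-j|}\delta_j\big)$, with a constant depending only on $K$.
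  \end{itemize}
\end{lemma}

\begin{proof}
  We have $|e_n|\le\theta\max\{|e_{n-1}|,|e_{n+1}|\}$. This gives (i), and it shows that a bounded solution in (ii) is determined by $e_N$. The maps $\zeta\mapsto a/(b-c\zeta)$ and $\zeta\mapsto c/(b-a\zeta)$ send the unit disc into the disc of radius $\theta$, and their values have modulus at least $(2K^2)^{-1}$. By the Schwarz--Pick lemma, they contract the Poincar\'e metric by the factor $\theta$. Hence the recursion in (ii) has a unique solution in the closed disc of radius $\theta$, and (ii) and (iii) follow by substitution. On this disc, the Poincar\'e and Euclidean metrics are comparable and the maps are Lipschitz functions of the coefficients, which gives (iv).
\end{proof}

We put $\vartheta:=\sqrt\theta$. If $\delta_j=O(\theta^j)$ in (iv), then the changes are $O(\vartheta^n)$.

We now perturb both the map and the rotation number. Objects belonging to $h+V$ and to an irrational number $\tom$ carry a tilde, and limits refer to $(V,\tom)\to(0,\omega)$ in $C^3(\T)\times(\R\setminus\Q)$. The \emph{continuation} of a gap of $C$ is the gap of $\tilde C$ which contains its midpoint.

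\begin{lemma}\label{lem:near}
  Let $C$ be a hyperbolic and isolated cantorus. Then $\tilde C\to C$ in the Hausdorff metric, and the configurations $\tx^\pm$ bounding the continuation of a given gap converge pointwise to $x^\pm$. For $(V,\tom)$ close to $(0,\omega)$, the following hold.
  \begin{itemize}
    \item[(i)] Every triple of a recurrent configuration of $\tilde C$ is within $\rho$ of one of $C$, and $\tilde C$ is a hyperbolic cantorus.
    \item[(ii)] Every hole of $\tilde C$ has a gap longer than $\rho$, and every such gap is the continuation of a gap of $C$ longer than $\rho/2$.
    \item[(iii)] The cantorus $C$ has finitely many holes, and continuation of the gaps longer than $\rho/2$ induces a surjection from the holes of $C$ to those of $\tilde C$.
  \end{itemize}
\end{lemma}

\begin{proof}
  By (A1), recurrent configurations $\tx$ with $\tx_0\in[0,1]$ have pointwise convergent subsequences. Each limit is minimal for $h$ with rotation number $\omega$, and so it is recurrent. Its translates are limits too, and they are dense by (A3). This proves the Hausdorff convergence and the statement about triples. The endpoints of a continuation converge to those of the gap, so (A2) gives $\tx^\pm\to x^\pm$. The Hessians on $\tilde C$ are symmetric and satisfy \eqref{dom}, hence they are bounded below by $K^{-1}$. This proves (i).

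  If all gaps of a hole had length at most $\rho$, then $\tx^+-\tx^-$ would vanish by Lemma~\ref{lem:lin}\,(i). The rest of (ii) follows from the Hausdorff convergence. Modulo $1$, only finitely many gaps of $C$ are longer than $\rho/2$. If two of them belong to one hole, then so do their continuations, because $\tx^\pm\to x^\pm$. Together with (ii), which also applies to $C$ itself, this gives (iii).
\end{proof}

\section{Regular cantori}\label{sec:reg}

In this section, $C$ is a hyperbolic and isolated cantorus with a single hole $[x^-,x^+]$. We reduce the computation of the flux to finitely many variables, in a way that applies to all nearby cantori simultaneously.

Fix $N\ge1$ such that $x_n^+-x_n^-\le\rho/2$ for $|n|\ge N$. By Lemma~\ref{lem:near}, $\tilde C$ has a single hole $[\tx^-,\tx^+]$, and $\tx_n^+-\tx_n^-\le\rho$ for $|n|\ge N$. Put $I_\pm:=[x^-_{\pm N}-\rho,x^-_{\pm N}+\rho]$.

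\begin{lemma}\label{lem:tail}
  For $(V,\tom)$ close to $(0,\omega)$ and $\xi\in I_+$, there is a unique sequence $(\tx_n(\xi))_{n\ge N}$ which starts at $\xi$, is stationary for $h+V$ at all $n>N$, and stays within $3\rho$ of $\tx^-$. It has the following properties.
  \begin{itemize}
    \item[(i)] It is $C^1$ in $\xi$, the derivatives $\tilde w_n(\xi):=\tx_n'(\xi)$ lie in $(0,\theta^{n-N}]$, and $\tx_n(\tx_N^\pm)=\tx_n^\pm$. For each $n$, we have $\tx_n(\cdot)\to x_n(\cdot)$ in $C^1(I_+)$.
    \item[(ii)] The limit
    \[
      s_+(\xi):=\lim_{n\to\infty}\frac{x_n(\xi)-x_n^-}{x_n^+-x_n^-}
    \]
    is a $C^1$ function with positive derivative, and $\tilde s_+\to s_+$ uniformly. Moreover, uniformly in $\xi,\xi'\in I_+$,
    \begin{equation}\label{dist}
      \frac{w_n(\xi)}{w_n(\xi')}=\frac{s_+'(\xi)}{s_+'(\xi')}\big(1+O(\vartheta^n)\big)\,.
    \end{equation}
  \end{itemize}
\end{lemma}

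\begin{proof}
  By \eqref{dom}, solving each equation \eqref{EL} for its middle variable defines a $\theta$-contraction of the set of sequences which start at $\xi$ and stay within $3\rho$ of $\tx^-$. This gives existence, uniqueness and $\tx_n(\tx_N^\pm)=\tx_n^\pm$. The implicit function theorem in $\ell^\infty$ gives differentiability. Since $\tilde w$ is a bounded solution of the linearised equation, $\tilde w_n=\tilde r_{N+1}\cdots\tilde r_n$ in the notation of Lemma~\ref{lem:lin}. Pointwise limits of the sequences $\tx(\xi)$ solve the unperturbed problem, so $\tx_n(\cdot)\to x_n(\cdot)$ uniformly by uniqueness. The derivatives converge by Lemma~\ref{lem:lin}\,(iv).

  The coefficients of the linearised equations for $\xi$ and $\xi'$ differ by $O(\theta^n)$. Hence $\tilde r_n(\xi)/\tilde r_n(\xi')=1+O(\vartheta^n)$, and $\tilde w_n(\xi)/\tilde w_n(\xi')$ converges at this rate to a positive continuous function, uniformly in $\xi$, $\xi'$ and $(V,\tom)$. Integration with respect to $\xi$ yields (ii).
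\end{proof}

We call these sequences \emph{tails}. In the same way one obtains tails $(\tx_n(\xi))_{n\le-N}$ for $\xi\in I_-$ and, letting $n\to-\infty$, a function $s_-$ on $I_-$.

Each point of $\Omega:=I_-\times\R^{2N-1}\times I_+$, with coordinates $\xi_{-N},\dots,\xi_N$, extends by its two tails to a configuration. We identify the point with this configuration and denote by $F:\Omega\to\R$ the value of $W$ on it. Then
\begin{equation}\label{pos}
  F\ge0\quad\text{and}\quad F(x^-)=F(x^+)=0\,.
\end{equation}
As the tails are stationary, termwise differentiation shows that $\partial F/\partial\xi_n$ is the value of $R$ on the $n$-th triple of the extension. Thus $F$ is $C^2$. The function $\tilde F$ is defined on the same set $\Omega$, satisfies \eqref{pos} with $\tx^\pm$, and by Lemma~\ref{lem:tail} converges to $F$ in $C^2$ on compact sets.

The critical points of $F$ in the box $Q:=\prod_{|n|\le N}[x_n^-,x_n^+]$ are exactly the stationary configurations in $[x^-,x^+]$. At such a point, Lemma~\ref{lem:lin}\,(ii) identifies the kernel of $D^2F$ with the kernel of the Hessian in $\ell^2(\Z)$, and also with its kernel in $\ell^\infty(\Z)$. In particular, $x^\pm$ are non-degenerate minima of $F$.

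\begin{lemma}\label{lem:minimax}
  The flux $\DW_\omega$ equals $\inf_\gamma\max_\gamma F$, taken over the paths from $x^-$ to $x^+$ in $Q$, and it is the value of $F$ at a critical point in $Q$. The only critical points on $\partial Q$ are $x^-$ and $x^+$. The same holds for $\tilde F$ and $\tilde Q$.
\end{lemma}

\begin{proof}
  The tails are increasing in $\xi$, so extension maps $Q$ continuously into $[x^-,x^+]$. On this set, $W$ is convex in the variables $x_n$, $|n|>N$, by \eqref{dom}. When the other variables are fixed, $W$ is therefore minimised by the tails, and the two minimax values agree.

  On the face $\xi_n=x_n^+$ of $Q$, (H2) gives $\partial F/\partial\xi_n\ge0$, with equality only if both neighbouring terms equal $x_{n\pm1}^+$. The corresponding statement holds on the opposite face. This identifies the critical points on $\partial Q$ and shows that $Q$ is forward invariant under the flow of $-\nabla F$. If there were no critical point on the minimax level, this flow would push a nearly optimal path below that level.
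\end{proof}

\begin{definition}[Regular cantorus]\label{def:reg}
  A cantorus is \emph{regular} if it is hyperbolic and isolated, it has a single hole, there is exactly one stationary configuration $z\in[x^-,x^+]$ with $W(z)=\DW_\omega$, and $H(z)$ has trivial kernel in $\ell^2(\Z)$. Its \emph{asymmetry} is
  \[
    \kappa:=\lim_{n\to-\infty}\frac{z_n-x_n^-}{x_n^+-x_n^-}-\lim_{n\to\infty}\frac{z_n-x_n^-}{x_n^+-x_n^-}=s_-(z_{-N})-s_+(z_N)\,.
  \]
\end{definition}

Since the lengths of the gaps tend to zero, $\kappa$ does not depend on the angle coordinate.

\begin{proposition}[Persistence of regular cantori]\label{prop:open}
  Let $C$ be regular.
  \begin{itemize}
    \item[(i)] For $(V,\tom)$ close to $(0,\omega)$, the cantorus $\tilde C$ is regular, and $\tilde z$ is the only critical point of $\tilde F$ in a fixed neighbourhood of $z$. Moreover, $\tilde z\to z$ in $\Omega$ and $\tilde\kappa\to\kappa$.
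    \item[(ii)] If $h$ and $V$ are real-analytic, then the asymmetry for $h+tV$ and the fixed rotation number $\omega$ is real-analytic near $t=0$.
  \end{itemize}
\end{proposition}

\begin{proof}
  (i) The zeros of $\tilde F$ in $\tilde Q$ are close to $x^-$ or $x^+$, and $\tilde F$ is strictly convex near these points. Hence $\tx^\pm$ are the only zeros, and $\tilde C$ is isolated. Transferring paths by the coordinatewise affine bijection $Q\to\tilde Q$, we see that the minimax values converge. Critical points of $\tilde F$ on the minimax level therefore converge to $z$. Since $z$ is non-degenerate and $\tilde F\to F$ in $C^2$, there is exactly one critical point near $z$, and it is non-degenerate. Lemma~\ref{lem:tail}\,(ii) gives $\tilde\kappa\to\kappa$.

  (ii) We first note that, for $\tom=\omega$, the configurations $\tx^\pm$ and $\tilde z$ converge uniformly in $n$. Indeed, for both cantori, the gaps $(x_n^-,x_n^+)+j$ are arranged on the line in the same order as the numbers $n\omega+j$. For large $M$, removing the gaps with $|n|\le M$ leaves only short intervals. For $|n|>M$, the $n$-th gaps of $C$ and $\tilde C$ lie in corresponding intervals, and the endpoints of these intervals converge.

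  The operators $H(x^\pm)$ are invertible on $\ell^\infty(\Z)$ by \eqref{dom}. So is $H(z)$, being an injective compact perturbation of $H(x^-)$. By the analytic implicit function theorem, $\tx^\pm-x^\pm$ and $\tilde z-z$ extend to holomorphic $\ell^\infty$-valued functions of $t$ on a small complex disc. On a smaller disc, $\tilde z-\tx^-$ and $\tx^+-\tx^-$ are bounded away from zero at $n=N$, and for $n>N$ they are bounded solutions of two equations \eqref{lin} which satisfy \eqref{dom} with $2K$ in place of $K$. Both solutions decay exponentially by Lemma~\ref{lem:lin}, so the two sets of coefficients are exponentially close. By Lemma~\ref{lem:lin}\,(ii) and (iv), the holomorphic functions $(\tilde z_n-\tx_n^-)/(\tx_n^+-\tx_n^-)$ converge uniformly as $n\to\infty$. The same applies as $n\to-\infty$.
\end{proof}

\section{Dependence of the flux on the rotation number}

We now keep the map fixed and vary only the rotation number. Thus $V=0$, and $\tom\to\omega$ through irrational numbers different from $\omega$.

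\begin{theorem}[Necessary condition for locally minimal flux]\label{thm:nec}
  Let $h$ satisfy (H1) and (H2), and suppose that its cantorus with rotation number $\omega$ is regular with asymmetry $\kappa$. Then there are non-zero numbers $\sigma(\tom)\to0$, of the same sign as $\tom-\omega$, such that
  \[
    \DW_{\tom}=\DW_\omega+\sigma(\tom)\big(\kappa+o(1)\big)\quad\text{as }\tom\to\omega\,.
  \]
  In particular, a regular cantorus with locally minimal flux has $\kappa=0$.
\end{theorem}

The geometric reason is the following. A change of rotation number displaces the stable and the unstable arc across the gap. The areas swept out by the two arcs are distributed along them according to $s_+$ and $s_-$. Their totals agree to leading order, because the net flux is zero, and $\sigma$ is the common value. The next proposition makes this precise.

\begin{proposition}\label{prop:key}
  Let $C$ be a hyperbolic and isolated cantorus with a single hole. Then there are non-zero numbers $\sigma=\sigma(\tom)\to0$, of the same sign as $\tom-\omega$, such that $D:=\tilde F-F$ satisfies
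  \[
    D=\sigma\big(s_-(\xi_{-N})-s_+(\xi_N)+o(1)\big)\quad\text{and}\quad\nabla D=O(\sigma)
  \]
  uniformly on $\Omega$.
\end{proposition}

\begin{proof}
  For $\xi\in I_+$ and $n\ge N$, put
  \[
    e_n(\xi):=\tx_n(\xi)-x_n(\xi)\quad\text{and}\quad\beta_n(\xi):=-\partial_1\partial_2h\big(x_n(\xi),x_{n+1}(\xi)\big)>0\,.
  \]
  We have $\partial D/\partial\xi_n=0$ for $|n|<N$, and at $\xi_N=\xi$,
  \begin{equation}\label{dD}
    \frac{\partial D}{\partial\xi_N}=\partial_1h(\xi,\tx_{N+1}(\xi))-\partial_1h(\xi,x_{N+1}(\xi))=-\beta_N(\xi)e_{N+1}(\xi)\big(1+o(1)\big)\,.
  \end{equation}

  \emph{Step 1: the time of separation.} By uniform continuity of the twist map and its inverse near the cantorus, there is an $\eta\in(0,\rho)$ such that a stationary configuration which is $\eta$-close to $x^-$ at two consecutive sites is $\rho$-close to it at both adjacent sites. Let $L$ be the least $n\ge0$ with $|\tx_n^--x_n^-|\ge\eta$. It is finite because $\tom\ne\omega$, and $L\to\infty$ by Lemma~\ref{lem:near}.

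  For $N\le n\le L$, both $x_n(\xi)$ and $\tx_n(\xi)$ are within $3\rho$ of $x_n^-$. Hence $e(\xi)$ solves an equation \eqref{lin} with positive coefficients for $N<n<L$, and
  \[
    e_N(\xi)=0\,,\qquad e_L(\xi)=\tx_L^--x_L^-+O(\theta^L)\,.
  \]
  By Lemma~\ref{lem:lin}\,(iii), $e_m=t_m\cdots t_{L-1}e_L$. Thus $e_m(\xi)$ is non-zero and has the sign of $\tx_L^--x_L^-$ for $N<m\le L$. By Lemma~\ref{lem:tail}\,(i), the $n$-th coefficients for two points $\xi,\xi'\in I_+$ differ by $O(\theta^n)$. It follows that, for $N<m<L$,
  \begin{equation}\label{ratio}
    t_m(\xi)-t_m(\xi')=O(\vartheta^m)\quad\text{and}\quad\frac{e_{m+1}(\xi)}{e_{m+1}(\xi')}=1+O(\vartheta^m)\,,
  \end{equation}
  with constants independent of $m$, $\xi$, $\xi'$ and $\tom$.

  \emph{Step 2: the shape of the displacement.} Fix $m>N$. As $\tom\to\omega$, the coefficients with $N<n\le m$ converge, uniformly in $\xi$, to those of the linearised equation along the tail $x(\xi)$. In that equation, $a_n=\beta_{n-1}$ and $c_n=\beta_n$, so for any solution $f$ the Wronskian $\beta_n(f_{n+1}w_n-f_nw_{n+1})$ is independent of $n$. We apply this to the limit $f_n$ of $e_n/e_{m+1}$, at $n=N$ and at $n=m$. Since $f_N=0$, $w_N=1$ and $w_{m+1}=r_{m+1}w_m$, we obtain
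  \[
    \beta_Ne_{N+1}=\beta_m\,e_{m+1}\,w_m\,(1-t_mr_{m+1})\big(1+o(1)\big)
  \]
  uniformly in $\xi$. Here $1-t_mr_{m+1}\ge1-\theta^2$, and $\beta_m$ and $r_{m+1}$ vary by $O(\vartheta^m)$ over $I_+$. Dividing the identities for $\xi$ and $\xi'$ and using \eqref{dist} and \eqref{ratio}, we find
  \[
    \limsup_{\tom\to\omega}\ \sup_{\xi,\xi'\in I_+}\left|\frac{\beta_N(\xi)e_{N+1}(\xi)}{\beta_N(\xi')e_{N+1}(\xi')}\cdot\frac{s_+'(\xi')}{s_+'(\xi)}-1\right|=O(\vartheta^m)\,.
  \]
  The left-hand side does not depend on $m$, and so it vanishes.

  Let $\sigma_+$ be the value of $\beta_Ne_{N+1}/s_+'$ at $x_N^-$. It tends to zero and has the sign of $\tx_L^--x_L^-$. By \eqref{dD} and the same argument in backward time,
  \begin{equation}\label{grad}
    \frac{\partial D}{\partial\xi_N}=-\sigma_+s_+'(\xi_N)\big(1+o(1)\big)\,,\qquad
    \frac{\partial D}{\partial\xi_{-N}}=\sigma_-s_-'(\xi_{-N})\big(1+o(1)\big)\,,
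  \end{equation}
  where $\sigma_-\ne0$ tends to zero and has the sign of $x_{-L'}^--\tx_{-L'}^-$ for some $L'>0$.

  \emph{Step 3: the balance of the two displacements.} Put $S:=|\sigma_+|+|\sigma_-|$. By \eqref{pos} and its counterpart for $\tilde F$,
  \[
    D(x^\pm)=\tilde F(x^\pm)\ge0\ge-F(\tx^\pm)=D(\tx^\pm)\,,
  \]
  where $x^\pm$ and $\tx^\pm$ are regarded as points of $\Omega$. Since $\nabla D=O(S)$ and $\tx^\pm\to x^\pm$, this gives $D(x^\pm)=o(S)$. Both $s_+$ and $s_-$ equal $0$ at $x^-$ and $1$ at $x^+$. Integrating \eqref{grad} from $x^-$, we obtain
  \[
    D=\sigma_-s_-(\xi_{-N})-\sigma_+s_+(\xi_N)+o(S)\,,
  \]
  and evaluation at $x^+$ gives $\sigma_--\sigma_+=o(S)$. The asserted estimates therefore hold with $\sigma:=\sigma_+$, and $\sigma_-$ eventually has the same sign as $\sigma$.

  Suppose that $\sigma>0$. Then $\tx^--x^-$ is negative at $-L'$ and positive at $L$. By (A1), it cannot change sign again, and hence $\tom>\omega$. Likewise, $\sigma<0$ implies $\tom<\omega$.
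\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
  By Proposition~\ref{prop:open}, $\DW_{\tom}=\tilde F(\tilde z)$ and $\tilde z\to z$. We have $\nabla F(\tilde z)=-\nabla D(\tilde z)=O(\sigma)$. As $z$ is non-degenerate, $\tilde z-z=O(\sigma)$. Hence
  \[
    \DW_{\tom}=F(\tilde z)+D(\tilde z)=F(z)+O(\sigma^2)+\sigma\big(\kappa+o(1)\big)\,.
  \]
  If $\kappa\ne0$, then $\DW_{\tom}<\DW_\omega$ for all irrational $\tom$ close to $\omega$ on one side.
\end{proof}

\section{Generic twist maps}

The aim of this section is to show that the necessary condition is generically violated. We repeatedly add a non-negative potential which vanishes on $C$. This does not change the minimiser in (A3), so the cantorus and its configurations stay the same. It decreases neither the Hessians on $C$ nor $W$, so hyperbolicity and isolation are preserved. If the potential is positive on all gaps, then the cantorus becomes isolated. Such potentials can be chosen arbitrarily small in $C^\infty(\T)$.

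\begin{lemma}\label{lem:hole}
  Suppose that $h$ has a hyperbolic cantorus with rotation number $\omega$. Then there are arbitrarily small $V\in C^\infty(\T)$ for which the cantorus of $h+V$ with this rotation number is hyperbolic and isolated and has a single hole.
\end{lemma}

\begin{proof}
  We may assume that $C$ is isolated. It then has a finite number $m$ of holes, and it suffices to show that $m$ can be reduced by an arbitrarily small perturbation whenever $m\ge2$.

  Choose gaps $G_1$ and $G_2$, longer than $\rho$, in different holes. Let $\psi\in C^\infty(\T)$ equal $1$ near one component of $\T\setminus(G_1\cup G_2)$ and $0$ near the other. By Lemma~\ref{lem:near}, for small $t$ the cantorus of $h+t\psi$ is hyperbolic and has at most $m$ holes. Suppose that it has exactly $m$ holes for all $t$ in some small interval $[0,t_0]$. Then the continuations of $G_1$ and $G_2$ lie in different holes.

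  Let $\varphi_t$ be the minimiser in (A3) for $h+t\psi$, and put $A(t):=\int_0^1\psi(\varphi_t(\tau))\,d\tau$. This is the distance between two jumps of $\varphi_t$ which belong to different holes, so $A(t)\notin\Z+\omega\Z$. By Helly's selection theorem and the uniqueness in (A3), $A$ is continuous. Since $\Z+\omega\Z$ is dense, $A$ is constant.

  Now $P(\varphi_t)+tA(t)\le P(\varphi_0)+tA(0)$ shows that $\varphi_t$ minimises $P$, so it is a translate of $\varphi_0$. The configurations $x^\pm$ bounding $G_1$ are therefore minimal both for $h$ and for $h+t\psi$. Subtracting the two identities $W(x^+)=0$ gives
  \[
    t\sum_{n\in\Z}\big(\psi(x_n^+)-\psi(x_n^-)\big)=0\,.
  \]
  Only the gap $G_1$ contributes to this sum, and it contributes $\pm1$. This is impossible for $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
  Let $\mathcal G\subset C^r(\T)$ be the set of potentials for which there is a regular cantorus with rotation number $\omega$ and $\kappa\ne0$. This set is open by Proposition~\ref{prop:open}, and on it the flux is not locally minimal by Theorem~\ref{thm:nec}. We show that every potential with a hyperbolic cantorus lies in $\overline{\mathcal G}$. The set in the theorem is then contained in the nowhere dense set $\overline{\mathcal G}\setminus\mathcal G$, and the last assertion follows since there are countably many noble numbers.

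  We absorb the given potential into $h$. By Lemma~\ref{lem:hole}, we may assume that we are in the situation of Section~\ref{sec:reg}. For $|n|\le N$, let $V_n$ be a small non-negative smooth potential with compact support in the $n$-th gap. The tails of points of $Q$ lie in the closures of the other gaps. Adding $\sum V_n$ therefore leaves these tails unchanged, and with them the functions $s_\pm$ on $Q$, and it replaces $F$ on $Q$ by $F+\sum V_n(\xi_n)$.

  We first make the cantorus regular. The critical points of $F$ in $Q$ other than $x^\pm$ form a compact subset of the interior of $Q$. Choose compact intervals $J_n\subset(x_n^-,x_n^+)$ whose product $J$ is a neighbourhood of this set. Take $V_n=\tau_n\chi_n$, where $\tau_n>0$, $\chi_n\ge0$ and $\chi_n'=1$ on $J_n$. For small $\tau$, all critical points other than $x^\pm$ lie in $J$, where they solve $\nabla F=-\tau$. By Sard's theorem, for almost every $\tau$ they are non-degenerate, and so finite in number. The critical value at such a point $\xi$ has gradient $(\chi_n(\xi_n))_n$ with respect to $\tau$, and these vectors are different for different points of $J$. After a further small change of $\tau$, these critical values are distinct. They are also positive, and the cantorus is regular by Lemma~\ref{lem:minimax}.

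  Suppose now that the cantorus is regular and $\kappa=0$. Let $z^t\in Q$ be obtained from $z$ by replacing $z_N$ with $z_N+t$. Then $\nabla F(z^t)=O(t)$. Fix non-negative smooth functions $\chi_n^\pm$, compactly supported in the $n$-th gap, with derivative $\pm1$ near $z_n$. A combination of them with non-negative coefficients of size $O(t)$ makes $z^t$ a critical point. By Proposition~\ref{prop:open}\,(i), for small $t$ the perturbed cantorus is regular with minimax configuration $z^t$. Its asymmetry is $s_+(z_N)-s_+(z_N+t)$, which is non-zero for $t\ne0$.
\end{proof}

\section{The standard map}

The map \eqref{std} has the generating function $\frac12(x'-x)^2+U(x)$, where $U(x)=\frac{k}{4\pi^2}(1-\cos2\pi x)$. We work in the original angle coordinate. Equation \eqref{EL} reads $x_{n+1}-2x_n+x_{n-1}=U'(x_n)$, and
\[
  U'''=-4\pi^2U'\quad\text{and}\quad(U'')^2+4\pi^2(U')^2=k^2\,.
\]
The transformations $x_n\mapsto x_n+n$ and $x_n\mapsto-x_n$ preserve minimality, regularity, the flux and $|\kappa|$. It therefore suffices to consider irrational $\omega\in(0,\frac12)$.

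Until the proof of Theorem~\ref{thm:std}\,(ii), we assume $k\ge10$. Define $q>0$, $p>0$, $\eps\in(0,\frac14)$ and $\lambda\in(0,1)$ by
\[
  q=\sqrt{k^2-4\pi^2}\,,\quad p=\frac1{k+2}\,,\quad U'(\eps)=1\,,\quad\lambda+\lambda^{-1}=q+2\,.
\]
On $[-\eps,\eps]$, we have $|U'|\le1$ and $q\le U''\le k$. Moreover,
\begin{equation}\label{num}
  q>7.7\,,\quad\eps<0.11\,,\quad\lambda<0.105\,,\quad\lambda<1.25\,p\,.
\end{equation}
The second inequality holds since $\sin(0.22\pi)>\pi/5$. For the last one, note that $k-q=4\pi^2/(k+q)<2.24$, so that $\lambda^{-1}>k+2-2.35>0.8\,(k+2)$.

The following description of the cantori is essentially known \cite{AA,Gor}.

\begin{lemma}\label{lem:wells}
  For each irrational $\omega\in(0,\frac12)$, the set $C$ is a hyperbolic cantorus with a single hole. This hole can be labelled so that $0<x_0^-<\eps$, $1-\eps<x_0^+<1$, and $|x_n^\pm-\lceil n\omega\rceil|<\eps$ for $n\ne0$.
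\end{lemma}

\begin{proof}
  A recurrent configuration has steps in $(0,1)$. Hence $|U'(x_n)|<1$ and $|U''(x_n)|>q$. Minimality gives $2+U''(x_n)\ge0$, so in fact $U''(x_n)>q$. Thus $C\subset\Z+(-\eps,\eps)$, and $C$ is a hyperbolic cantorus.

  A gap which contains no half-integer lies in a single interval $(j-\eps,j+\eps)$. By Lemma~\ref{lem:lin}\,(i), no hole consists only of such gaps. So there is just one hole, that of the gap containing $\frac12$. Place the corresponding jump of $\varphi$ at $0$. Then $\varphi$ maps $(j-1,j)$ into a compact subset of $(j-\eps,j+\eps)$, which locates $x_n^\pm$ for $n\ne0$. Finally, the equation at $n=0$ gives $U'(x_0^-)>1-4\eps>0$ and $U'(x_0^+)<-1+4\eps<0$, whence $x_0^->0$ and $x_0^+<1$.
\end{proof}

In order to compare two rotation numbers, we interpolate between their sequences $\lceil n\omega\rceil$. Call a real sequence $m=(m_n)_{n\ge1}$ \emph{admissible} if $m_1=m_2=1$ and $0\le m_{n+1}-m_n\le1$ for all $n$. The admissible sequences form a convex set, which contains $(\lceil n\omega\rceil)_{n\ge1}$ for $\omega\in(0,\frac12)$. For $\xi\in[0,1]$, consider the problem
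\begin{equation}\label{half}
  x_0=\xi\,,\quad x_n=m_n+u_n\,,\quad|u_n|\le\eps\,,\quad x_{n+1}-2x_n+x_{n-1}=U'(u_n)\quad(n\ge1)\,.
\end{equation}
With $m_0:=\xi$ and $u_0:=0$, the last equation becomes
\[
  U'(u_n)+2u_n=u_{n-1}+u_{n+1}+(m_{n+1}-2m_n+m_{n-1})\,.
\]
The right-hand side has modulus at most $1+2\eps$. The left-hand side maps $[-\eps,\eps]$ onto $[-1-2\eps,1+2\eps]$ with derivative at least $q+2$. By the contraction principle, \eqref{half} has a unique solution $x_n(\xi)$. By the implicit function theorem, $u\in\ell^\infty$ depends smoothly on $\xi$ and on the second differences of $m$.

The derivatives $w_n:=\partial_\xi x_n$ satisfy $w_0=1$ and $w_n=r_1\cdots r_n$, where
\begin{equation}\label{ric}
  r_n^{-1}=2+U''(u_n)-r_{n+1}\quad\text{and}\quad p\le r_n\le\lambda\,.
\end{equation}
The bounds hold because the recursion maps $[0,\lambda]$ into $[p,\lambda]$.

\begin{lemma}\label{lem:turn}
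  Let $\omega\in(0,\frac12)$ be irrational, let $m_n=\lceil n\omega\rceil$, and put
  \[
    T_\omega(\xi):=U'(\xi)+2\xi-1-x_1(\xi)+x_1(1-\xi)\,.
  \]
  Then the cantorus is regular with $z_0=\frac12$ and $x_0^+=1-x_0^-$, and
  \begin{equation}\label{area}
    \DW_\omega=\int_0^{1/2}\max\{T_\omega(\xi),0\}\,d\xi>0\,.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\lceil-n\omega\rceil=1-\lceil n\omega\rceil$ for $n\ge1$. Putting $x_{-n}(\xi):=1-x_n(1-\xi)$, we thus obtain the unique configuration $x(\xi)$ which passes through $\xi$ at $n=0$ and, for all $n\ne0$, is stationary and within $\eps$ of $\lceil n\omega\rceil$. It is increasing in $\xi$, and $x(x_0^\pm)=x^\pm$ by Lemma~\ref{lem:wells}. By convexity, for $\xi\in[x_0^-,x_0^+]$ it minimises $W$ among the configurations in $[x^-,x^+]$ with $x_0=\xi$. Every path from $x^-$ to $x^+$ meets each of these slices, so $\DW_\omega$ is the maximum of $E(\xi):=W(x(\xi))$ over $[x_0^-,x_0^+]$. Termwise differentiation gives $E'=T_\omega$, and the stationary configurations in the hole correspond to the zeros of $T_\omega$ in this interval.

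  We have $T_\omega(1-\xi)=-T_\omega(\xi)$ and $T_\omega'(\xi)=U''(\xi)+2-r_1(\xi)-r_1(1-\xi)$. Hence $T_\omega$ is strictly increasing on $[0,\frac14]$, where it vanishes at $x_0^-$. On $[\frac14,\frac12)$, the inequalities $\sin2\pi\xi\ge2(1-2\xi)$ and $x_1(1-\xi)\ge x_1(\xi)$ give $T_\omega(\xi)\ge(k/\pi-1)(1-2\xi)>0$. The zeros of $T_\omega$ are therefore $x_0^-$, $\frac12$ and $x_0^+=1-x_0^-$. This proves \eqref{area} and shows that the cantorus is isolated.

  Finally, let $z:=x(\frac12)$. A vector $v$ in the kernel of $H(z)$ equals $v_0\,\partial_\xi x(\frac12)$ by Lemma~\ref{lem:lin}\,(ii), and the equation at $n=0$ reads $v_0T_\omega'(\frac12)=0$. Since $T_\omega'(\frac12)<2-k<0$, we get $v=0$.
\end{proof}

The main estimate says that a tail responds more strongly to distant changes when it starts in the left half of the gap.

\begin{lemma}\label{lem:est}
  Let $m$ be admissible and $j\ge3$, and let $G(\xi)$ be either $w_j(\xi)$ or $w_j(\xi)U''(u_j(\xi))$. Then $|\partial_\xi\log G|$ is bounded independently of $j$, and
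  \[
    G(1-\xi)\le G(\xi)\exp\big(-0.06\,\pi^2p^2(1-2\xi)\big)\quad\text{for }0\le\xi\le\tfrac12\,.
  \]
\end{lemma}

\begin{proof}
  Put $\ell_n:=(4\pi^2)^{-1}\partial_\xi\log r_n$. This sequence is bounded, since the solution of \eqref{ric} depends smoothly on $u$ in $\ell^\infty$. Differentiating \eqref{ric} gives
  \[
    \ell_n=r_nw_nU'(u_n)+r_nr_{n+1}\ell_{n+1}\,.
  \]
  Hence $|\ell_n|\le\lambda^{n+1}+\lambda^2|\ell_{n+1}|$, and so $|\ell_n|\le\lambda^{n+1}/(1-\lambda^3)$. We also have $(4\pi^2)^{-1}|\partial_\xi\log U''(u_j)|\le\lambda^j/q\le\lambda^3/q$. Keeping the first term of $\ell_1$ and estimating everything else, we obtain from \eqref{num}
  \begin{equation}\label{err}
    \left|\frac{\partial_\xi\log G}{4\pi^2}-r_1^2U'(u_1)\right|
    \le\lambda^3\left(\frac{\lambda^2+(1-\lambda)^{-1}}{1-\lambda^3}+\frac1q\right)\le1.26\,\lambda^3\,.
  \end{equation}
  This proves the first assertion.

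  Since $m_1=m_2=1$, the equation at $n=1$ is $U'(u_1)+2u_1=\xi-1+u_2$. By the mean value theorem, $U'(u_1)=\mu(\xi-1+u_2)$ with $0.79<q/(q+2)\le\mu<1$. Together with \eqref{num}, \eqref{ric} and \eqref{err}, this yields
  \[
    \frac{\partial_\xi\log G}{4\pi^2}\le-0.79\,p^2(1-\xi)+\lambda^2(\eps+1.26\,\lambda)\le p^2\big(0.38-0.79\,(1-\xi)\big)\,.
  \]
  The mean of the right-hand side over any interval centred at $\frac12$ is $-0.015\,p^2$. Integration from $\xi$ to $1-\xi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:std}]
  (i) Let $0<\omega<\tom<\frac12$ be irrational, and put $d_n:=\lceil n\tom\rceil-\lceil n\omega\rceil$. These numbers are non-negative and not all zero, and $d_1=d_2=0$. Consider \eqref{half} for $m_n=\lceil n\omega\rceil+td_n$, $0\le t\le1$, and denote derivatives with respect to $t$ by a dot. Then $\dot x_n$ grows at most linearly, $\dot x_0=0$, and
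  \[
    \big(2+U''(u_n)\big)\dot x_n-\dot x_{n-1}-\dot x_{n+1}=U''(u_n)\,d_n\quad\text{for }n\ge1\,.
  \]
  The sequence $w$ solves the homogeneous equation, decays exponentially and has $w_0=1$. Multiplying by $w_n$ and summing by parts, we find
  \[
    \dot x_1=\sum_{j\ge3}w_j\,U''(u_j)\,d_j\,.
  \]
  By Lemma~\ref{lem:est}, $\dot x_1(1-\xi)<\dot x_1(\xi)$ for $0\le\xi<\frac12$ and all $t$. Consequently,
  \[
    T_{\tom}(\xi)-T_\omega(\xi)=\int_0^1\big(\dot x_1(1-\xi)-\dot x_1(\xi)\big)\,dt<0\quad\text{for }0\le\xi<\tfrac12\,,
  \]
  and \eqref{area} gives $\DW_{\tom}<\DW_\omega$.

  (ii) The set of $k>0$ for which the cantorus is regular is open by Proposition~\ref{prop:open}\,(i), and it contains $[10,\infty)$ by Lemma~\ref{lem:turn}. Let $(k_\omega,\infty)$ be its unbounded component. On this interval, $\kappa$ is real-analytic by Proposition~\ref{prop:open}\,(ii).

  For $k\ge10$ and $n\ge3$, we have
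  \[
    z_n-x_n^-=\int_{x_0^-}^{1/2}w_n(\xi)\,d\xi\quad\text{and}\quad x_n^+-z_n=\int_{x_0^-}^{1/2}w_n(1-\xi)\,d\xi\,.
  \]
  The two assertions of Lemma~\ref{lem:est} show that the quotient of the second integral by the first is bounded by a constant smaller than $1$, independently of $n$. The forward limit $s$ in Definition~\ref{def:reg} therefore exceeds $\frac12$. Since $z_{-n}=1-z_n$ and $x_{-n}^\pm=1-x_n^\mp$, the backward limit is $1-s$, and $\kappa=1-2s<0$.

  Thus $\kappa$ does not vanish identically, and its zeros in $(k_\omega,\infty)$ form a discrete set. By Theorem~\ref{thm:nec}, this set contains every parameter in $(k_\omega,\infty)$ at which the cantorus has locally minimal flux.
\end{proof}

\end{document}
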